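\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\tikzset{wire/.style={->,thick,shorten >=1.5pt,shorten <=1.5pt}}
\newcommand{\drawblock}{%
  \fill[gray!20] (-.5,-.5) rectangle (5.5,5.5);
  \fill[white] (1.5,1.5) rectangle (3.5,3.5);
  \draw[white,shift={(-.5,-.5)}] (0,0) grid (6,6);
  \foreach \x in {1,...,4} {\foreach \y in {4,5} {\draw[wire,gray] (\x,\y) -- ++(1,0);}}
  \foreach \x in {4,5} {\foreach \y in {1,2} {\draw[wire,gray] (\x,\y) -- ++(0,1);}}
}

\title{Strict Self-Assembly of the Sierpinski Cacarpet by Zooming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
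\maketitle

\begin{abstract}
  This paper gives a short, self-contained proof of Becker's theorem that the
  Sierpinski Cacarpet $K^\infty$, a discrete self-similar fractal, strictly
  self-assembles in the abstract Tile Assembly Model at temperature~$2$.

  Selected rows and columns of the fractal each carry a \emph{map} of bounded
  size, which shows their surroundings at one scale. Where lines of consecutive
  scales cross, the finer one renews its map by zooming in on the coarser one.
  The maps are defined from the geometry alone, so no part of the construction
  has to simulate itself. The proof also applies to the usual Sierpinski Carpet
  and to every $4$-sided fractal.
\end{abstract}

\section{Introduction}

In Winfree's abstract Tile Assembly Model (aTAM)~\cite{Winfree}, a finite set of
square tiles grows a pattern from a seed. Tiles arrive in an uncontrolled order
and never leave. A shape is \emph{strictly} self-assembled when the tiles cover it
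and nothing else, so that any computation must fit inside the shape. Discrete
self-similar fractals are a severe test of this requirement: they have holes of
every size, and a tile on the rim of a hole has to learn that the hole is there
from its immediate neighbours.

The early results pointed towards impossibility. Lathrop, Lutz and Summers ruled
out the Sierpinski Triangle~\cite{LLS}. Patitz and Summers ruled out further
fractals, and asked whether any could be strictly self-assembled~\cite{PS}.
Constructions were found for approximations of fractals~\cite{LLS,PS,KS}, and
fractals have remained a benchmark for other models, whether
two-handed~\cite{HO}, active~\cite{Haun} or synchronous~\cite{BDPS}.

Becker~\cite{Becker} settled the question by strictly self-assembling a variant
$K^\infty$ of the Sierpinski Carpet, which he named the Cacarpet. His proof builds
a \emph{self-describing circuit} from a wiring substitution and two layers of
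gates. The second layer simulates the first one as well as itself, including its
own decoding gates, and this is verified by following wires through each kind of
meta-gate. The joint paper of Becker, Hader and Patitz~\cite{BHP} presents this
construction together with a second one, which obtains other fractals from an
intrinsically universal tile set and a quine.

The present paper proves Becker's theorem without self-simulation. The order of
growth is fixed first, by orienting two straight rows and two straight columns in
each copy of the generator. Each cell then gets a \emph{type}, made of its incoming
directions and a few digits of its coordinates, and a \emph{map} is a square array
of types of a fixed size. Since types obey a substitution, a map at one scale
determines a six times wider array at the next finer scale. Tiles pass maps along,
and do only three things with them: emit a constant, copy, and zoom. Messages
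describe types, but types never describe messages, and this is why no
self-reference arises.

Several ingredients are borrowed. From~\cite{Becker} come the reduction to a
locally deterministic pattern, itself akin to the local determinism of Soloveichik
and Winfree~\cite{SW}, and the idea of replacing each wire by two under
substitution, one for the next level and one for all higher levels. Giving each
level of a hierarchy its own sparse set of lines is the method of
Robinson~\cite{Robinson}, Mozes~\cite{Mozes} and Goodman-Strauss~\cite{GS} in
tilings. The types form an automatic double sequence~\cite{AS}, and the maps are a
wide version of the collared tiles of Anderson and Putnam~\cite{AP}. The
contribution here is the straight wiring and the use of maps as messages, which
together replace the layers of gates. No attempt is made to keep the tile set
small. The general characterization of admissible generators
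in~\cite{Becker,BHP}, with its impossibility half and its decision algorithm, is
not revisited.

Section~\ref{sec:defs} recalls the model and states the theorem.
Section~\ref{sec:abstract} reduces it to finding a locally deterministic labelling,
and Section~\ref{sec:construction} provides one. Section~\ref{sec:other} carries
the proof over to other generators. None of the works cited above is used in the
proofs.

\section{Definitions and statement of the main result}
\label{sec:defs}

\subsection{Notations}

Points of $\Z^2$ are called \emph{cells}, and $|z|$ is the maximum norm. Residues
and quotients of cells are taken coordinatewise. An \emph{arc} $p \to z$ joins two
cells which share a side; its \emph{direction} is the unit vector $z-p$, and $p$ is
a \emph{predecessor} of $z$. Some data \emph{determine} a value when one fixed
function, the same for all cells under consideration, yields that value from those
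data.

\subsection{The abstract Tile Assembly Model}

A \emph{tile} is a unit square with a \emph{glue} on each side. Each glue has a
\emph{strength} in $\N$, and the \emph{null} glue has strength $0$. An
\emph{assembly} is a partial function from $\Z^2$ to tiles. Only the following case
of the model is needed.

\begin{definition}[Temperature 2 system]
  A \emph{system} is a finite set of tiles, one of which, the \emph{seed}, is
  placed at the origin. A tile of the set may \emph{attach} at an empty cell of an
  assembly if those of its glues which equal the facing glue of a neighbouring tile
  have total strength at least $2$. A \emph{production} is the result of a finite
  or infinite sequence of attachments starting from the seed. It is
  \emph{terminal} if no tile can attach to it. The system \emph{strictly
  self-assembles} $X \subseteq \Z^2$ if every terminal production has domain $X$.
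\end{definition}

As strengths are non-negative, this attachment rule is equivalent to the one
in~\cite{Becker}, which asks that every cut of the enlarged assembly have strength
at least $2$.

\subsection{The Cacarpet and its strict self-assembly}

\begin{definition}[Discrete self-similar fractal]
  Let $w,h \geq 2$, and let $G \subseteq \{0,\dots,w-1\} \times \{0,\dots,h-1\}$
  contain $(0,0)$. The fractal $G^\infty$ is the set of cells
  $(\sum_{i<n} x_i w^i, \sum_{i<n} y_i h^i)$ with $n \in \N$ and
  $(x_i,y_i) \in G$ for all $i$.
\end{definition}

The \emph{Sierpinski Cacarpet} is $K^\infty$, where $w=h=6$ and
$K = \{0,\dots,5\}^2 \setminus \{2,3\}^2$. It is the disjoint union of the sets
$6Z+K$ for $Z \in K^\infty$. The set $6Z+K$ is the \emph{block of $Z$}.

\begin{theorem}[Becker~\cite{Becker}]
  \label{thm:main}
  The Cacarpet $K^\infty$ is strictly self-assembled by an aTAM system at
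  temperature~$2$. This system has a one-tile seed and a unique terminal
  production.
\end{theorem}

\section{Abstract model: Locally Deterministic Labellings}
\label{sec:abstract}

\begin{definition}[Wiring]
  A \emph{wiring} of a set $X \subseteq \Z^2$ containing the origin is a set of
  arcs between cells of $X$ such that the origin has no predecessor, every other
  cell of $X$ has one or two, and there is no infinite backward walk
  $z_0 \leftarrow z_1 \leftarrow \cdots$ (in particular, no directed cycle). The
  set of directions of the arcs entering $z$ is written $I(z)$; it is empty for
  $z \notin X$.
\end{definition}

\begin{definition}[Locally deterministic labelling]
  \label{def:ld}
  Given a wiring of $X$, a function $\lambda$ from $X$ to a finite set is
  \emph{locally deterministic} if, for $z \in X$:
  \begin{itemize}
  \item[(a)] $\lambda(z)$ determines $I(z+d)$ for each of the four directions $d$;
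  \item[(b)] when $z \neq 0$, the set $\{(d,\lambda(z-d)) \mid d \in I(z)\}$
    determines $\lambda(z)$.
  \end{itemize}
\end{definition}

\begin{lemma}
  \label{lem:tiles}
  If $X$ has a wiring with a locally deterministic labelling, then some system has
  a unique terminal production, whose domain is $X$.
\end{lemma}

\begin{proof}
  Give each arc $p \to z$ the glue $(z-p, \lambda(p), \#I(z))$, of strength
  $2/\#I(z)$. For $z \in X$, let $T(z)$ be the tile bearing on each side the glue
  of the arc which crosses that side, or the null glue if there is none. The glues
  of the arcs entering $z$ are the \emph{inputs} of $T(z)$. For $z \neq 0$ they
  have total strength $2$, and they determine $\lambda(z)$ by (b), hence all of
  $T(z)$ by (a). The system consists of the finitely many tiles $T(z)$, with seed
  $T(0)$.

  Every production is the restriction of $T$ to a set $Y \subseteq X$ which
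  contains $0$ and is closed under taking predecessors. This holds for the seed and
  passes to increasing unions, so suppose that a tile $T(z')$ attaches to such a
  restriction at a cell $z \notin Y$. No arc goes from $z$ into $Y$, so every
  non-null glue facing $z$ belongs to an arc entering $z$. To reach strength $2$,
  the cell $z$ must be in $X$, all its predecessors must be in $Y$, and $T(z')$
  must match all the inputs of $T(z)$. Glues record their direction, so the matched
  glues are inputs of $T(z')$ too. They have total strength $2$, so $T(z')$ has no
  other input. Hence $T(z')=T(z)$, as required.

  If $Y \neq X$, walking backwards within $X \setminus Y$ leads to a cell $z$ with
  all its predecessors in $Y$, and $T(z)$ can attach there. So only $T$ itself can
  be a terminal production. It is one: by K\H{o}nig's lemma each cell has finitely
  many ancestors, so $X$ can be listed with every cell after its predecessors; and
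  nothing attaches outside $X$.
\end{proof}

\section{A Locally Deterministic Labelling of the Sierpinski Cacarpet}
\label{sec:construction}

Throughout this section, $X = K^\infty$. By Lemma~\ref{lem:tiles},
Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}
  \label{thm:labelling}
  The set $X$ has a wiring with a locally deterministic labelling.
\end{theorem}

\subsection{The wiring}

Within the block of $Z$, the cell $6Z+(i,j)$ is referred to as $(i,j)$. Rows $0$
and $1$ and columns $0$ and $1$ of a block are its four \emph{tracks}.

\begin{definition}[Arcs of the Cacarpet]
  \label{def:arcs}
  No arc enters the origin. Once the arcs entering $Z \in X$ are known, those
  entering the cells of its block are given by three rules
  (Figure~\ref{fig:blocks}).
  \begin{enumerate}
  \item If a track is parallel to some $d \in I(Z)$, each of its six cells is
    entered by an arc of direction $d$.
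  \item Every other track has a \emph{source} cell, and its five edges are oriented
    away from that cell. The source of row $i$, or of column $i$, is $(i,i)$. There
    is one exception: in the block of the origin, the source of row $1$ is $(0,1)$.
  \item A cell $(i,j)$ on no track is entered from the west if $j \geq 4$, and from
    the south otherwise.
  \end{enumerate}
\end{definition}

The rules send no arc into the origin, so the recursion is consistent. They send at
most one horizontal and one vertical arc into any cell, so rule~1 is unambiguous.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=.52]
    \begin{scope}
      \drawblock
      \foreach \x in {0,...,4} {\foreach \y in {0,1} {\draw[wire] (\x,\y) -- ++(1,0);}}
      \foreach \y in {0,...,4} {\draw[wire] (0,\y) -- ++(0,1);}
      \foreach \y in {1,...,4} {\draw[wire] (1,\y) -- ++(0,1);}
      \draw[wire] (1,1) -- (1,0);
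    \end{scope}
    \begin{scope}[shift={(9,0)}]
      \drawblock
      \foreach \x in {0,1} {\foreach \y in {-1,...,4} {\draw[wire] (\x,\y) -- ++(0,1);}}
      \foreach \x in {0,...,4} {\draw[wire] (\x,0) -- ++(1,0);}
      \foreach \x in {1,...,4} {\draw[wire] (\x,1) -- ++(1,0);}
      \draw[wire] (1,1) -- (0,1);
    \end{scope}
    \begin{scope}[shift={(18,0)}]
      \drawblock
      \foreach \x in {0,1} {\foreach \y in {-1,...,4} {\draw[wire] (\x,\y) -- ++(0,1);}}
      \foreach \x in {1,...,6} {\foreach \y in {0,1} {\draw[wire] (\x,\y) -- ++(-1,0);}}
    \end{scope}
  \end{tikzpicture}
  \caption{From left to right, the blocks of the origin, of a cell entered from the
    south, and of a cell entered from the south and the east. The arcs of the
    tracks are black, and those of rule~3 are grey.}
  \label{fig:blocks}
\end{figure}

\begin{lemma}
  \label{lem:wiring}
  These arcs form a wiring of $X$.
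\end{lemma}

\begin{proof}
  An arc which enters the block of $Z$ from outside comes, by rule~1, from an arc
  $Z' \to Z$, and it starts on a track of the block of $Z'$. By induction, all arcs
  therefore lie within $X$.

  A cell without predecessor lies on a track and is the source of every track
  through it. In the block of the origin, only the origin qualifies. In the block
  of $Z \neq 0$, such a cell is the source of both a row and a column. Then $Z$ has
  no predecessor either, which is excluded by induction.

  No block contains a directed cycle. Indeed, a walk which leaves the tracks never
  returns to them, and moves only north or east. The only undirected cycle formed
  by the tracks is the square $\{0,1\}^2$, and two opposite sides of this square
  point the same way: by rule~1 if $Z \neq 0$, and because both rows point east if
  $Z=0$.

  Thus an infinite backward walk from $z$ would change blocks infinitely often,
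  and would project to an infinite backward walk from $\lfloor z/6 \rfloor$.
  Repeating this gives a backward walk from the origin, which has no predecessor.
\end{proof}

\subsection{The networks}

\begin{definition}[Line, Network, Root]
  For $k \geq 1$, a \emph{line of level $k$}, or \emph{$k$-line}, is a row or
  column of $\Z^2$ whose coordinate is congruent to $6^k$ modulo $6^{k+1}$. The
  \emph{network} $L_k$ is the set of cells of $X$ lying on a $k$-line, and its
  \emph{root} is $r_k = (0,6^k)$. For $k=0$, set $L_0 = X$ and $r_0 = (0,0)$.
\end{definition}

A row or column has at most one level, so a cell belongs to at most three networks.
The wiring was chosen so that each network is fed from within.

\begin{lemma}
  \label{lem:network}
  Every cell of $L_k$ other than $r_k$ has a predecessor in $L_k$.
\end{lemma}

\begin{proof}
  For $k=0$ this is part of Lemma~\ref{lem:wiring}. Let $k \geq 1$, let $z \in X$
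  lie on a $k$-line, and suppose that no arc enters $z$ along that line. In base
  $6$, the coordinate of the line ends with a $1$ followed by $k$ zeros. So $z$ is
  the source of a track numbered $0$, which means that $z=6Z$ and that no arc
  parallel to the line enters $Z$. After $k$ such steps, $z = 6^k z'$, where $z'$
  is the source of a track numbered $1$. Either $z'=(0,1)$ and $z=r_k$, or
  $z' \equiv (1,1) \pmod 6$. In the second case both the row and the column of $z$
  are $k$-lines, and any predecessor of $z$ is in $L_k$.
\end{proof}

\subsection{Types and maps}

For a non-zero integer or cell $s$, let $\bar s$ be $s$ divided by the largest power
of $6$ which divides it (for a cell, which divides both coordinates). Let
$\bar 0 = 0$, and fix $R = 6^4$.

\begin{definition}[Type, Map]
  The \emph{type} of a cell $z=(x,y) \in X$ is
  \[
    t(z) = \bigl(I(z),\; z \bmod R,\; \bar z \bmod R,\;
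                 \bar x \bmod R,\; \bar y \bmod R\bigr).
  \]
  For $z \in \Z^2 \setminus X$, set $t(z) = \bot$. The \emph{map} around a cell $c$
  is the function $M(c) \colon v \mapsto t(c+v)$ on $\{v \in \Z^2 \mid |v| \leq R\}$.
\end{definition}

There are finitely many types, hence finitely many maps.

\begin{lemma}[Zoom]
  \label{lem:zoom}
  Let $c \in X$ and $z \in \Z^2$.
  \begin{itemize}
  \item[(i)] If $|z-c| \leq 6^3$, then $M(c)$ and $z \bmod R$ determine $t(z)$.
  \item[(ii)] If $|z-6c| \leq 6^3$, then $M(c)$ and $z \bmod R$ determine $M(z)$.
  \end{itemize}
\end{lemma}

\begin{proof}
  The centre of $M(c)$ shows $c \bmod R$. Since $2 \cdot 6^3 < R$, the offset
  $z-c$ in (i), or $z-6c$ in (ii), can be recovered from its residue modulo $R$.
  This proves (i).

  Next, for $Z \in \Z^2$ and $u \in \{0,\dots,5\}^2$, the pair $(t(Z),u)$
  determines $t(6Z+u)$. That type is $\bot$ exactly when $t(Z)=\bot$ or
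  $u \notin K$. Otherwise, Definition~\ref{def:arcs} gives $I(6Z+u)$, the block of
  the origin being recognised by $I(Z)=\emptyset$. The residue of $6Z+u$ follows
  from that of $Z$. Finally, $\overline{6Z+u}$ equals $\bar Z$ if $u=0$ and $6Z+u$
  otherwise, and the same holds for each coordinate separately.

  Hence $M(c)$ determines $t(6c+v)$ for all $|v| \leq 6R$. As $6^3+R \leq 6R$, this
  array contains $M(z)$, at a known offset.
\end{proof}

\subsection{The messages}

Each network carries maps at its own scale, and renews them wherever it meets the
next network.

\begin{definition}[Message]
  \label{def:message}
  For $z \in L_k$, the \emph{message} $m_k(z)$ is defined by induction along the
  wiring.
  \begin{itemize}
  \item If $z \in L_{k+1}$, or if $z$ has no predecessor in $L_k$, then
    $m_k(z) = M(z/6^k)$.
  \item Otherwise $m_k(z) = m_k(p)$, where $p$ is the predecessor of $z$ in $L_k$,
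    the horizontal one if there are two.
  \end{itemize}
\end{definition}

In the first case, $z/6^k$ is a cell of $X$. This is clear for $k=0$. For
$k \geq 1$, the cell $z$ is either the crossing of a $k$-line with a $(k+1)$-line,
or $r_k$ by Lemma~\ref{lem:network}; either way, $z/6^k = \bar z$.

\begin{lemma}
  \label{lem:fresh}
  For every $z \in L_k$, there is $c \in X$ with $m_k(z) = M(c)$ and
  $|z-6^k c| < 6^{k+2}$.
\end{lemma}

\begin{proof}
  Follow the second case of Definition~\ref{def:message} backwards from $z$, until
  the first case applies at some cell $6^k c$. No cell of this walk lies on a
  $(k+1)$-line, except possibly the last one. These lines occur with period
  $6^{k+2}$ in each coordinate, which gives the bound.
\end{proof}

\subsection{Local determinism}

\begin{proof}[Proof of Theorem~\ref{thm:labelling}]
  Label each $z=(x,y) \in X$ with
  \[
    \lambda(z) = \bigl(z \bmod R,\; m_0(z),\;
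                       m_{\mathrm{row}}(z),\; m_{\mathrm{col}}(z)\bigr).
  \]
  Here $m_{\mathrm{row}}(z)$ is $m_k(z)$ if the row of $z$ is a $k$-line, and is
  blank if that row is not a line; $m_{\mathrm{col}}(z)$ is defined likewise from
  the column. The last three components are the \emph{slots} of $z$. The
  \emph{level} of a non-blank slot is the index $k$ of its message. Levels are not
  recorded in the label, so $\lambda$ takes finitely many values.

  \smallskip\noindent\emph{Condition (a).}
  By Lemma~\ref{lem:fresh}, $m_0(z) = M(c)$ with $|z-c|<36$. By
  Lemma~\ref{lem:zoom}(i), $\lambda(z)$ thus determines the whole type $t(z+d)$ for
  each direction $d$.

  \smallskip\noindent\emph{Condition (b).}
  Let $z \neq 0$, and suppose that the labels of its predecessors are given, with
  their directions. By the previous paragraph they determine $t(z)$, which includes
  $z \bmod R$. The type also decides the following conditions, and those obtained
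  by exchanging rows and columns.
  \begin{itemize}
  \item The column of $z$ is a line if and only if $x \equiv 0$ and
    $\bar x \equiv 1 \pmod 6$. It is a $1$-line if and only if
    $x \equiv 6 \pmod{36}$.
  \item Suppose that the row and the column are both lines. Their levels are equal
    if and only if $\bar z \equiv (1,1) \pmod 6$. The level of the column exceeds
    that of the row by exactly one if and only if the first coordinate of $\bar z$
    is $6$ modulo $36$.
  \end{itemize}
  So it is known which slots are blank, which have equal levels, and which lie
  exactly one level above another. The values of the levels will not be needed.
  Consider a non-blank slot, and call its level $k$.

  Suppose first that no slot has level $k+1$, that is, $z \notin L_{k+1}$. The
  predecessors of $z$ in $L_k$ are known, and so are the slots in which they hold
  $m_k$. For $k=0$, these are all the predecessors, with their first slot. For
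  $k \geq 1$, they are the horizontal predecessor, with its row slot, if the row of
  $z$ has level $k$, and the vertical predecessor, with its column slot, if the
  column of $z$ has level $k$. There are no others, since parallel $k$-lines are
  never adjacent. If such a predecessor exists, $m_k(z)$ is copied as in
  Definition~\ref{def:message}. If none exists, then $z=r_k$ with $k \geq 1$ by
  Lemma~\ref{lem:network}, and $m_k(z)$ is the constant $M((0,1))$.

  Suppose now that some slot has level $k+1$, so that $m_k(z) = M(z/6^k)$. Fill that
  higher slot first. By Lemma~\ref{lem:fresh}, it holds a map $M(c)$ with $c \in X$
  and
  \[
    |z - 6^{k+1}c| < 6^{k+3}, \qquad\text{that is,}\qquad |z/6^k - 6c| < 6^3 .
  \]
  The cell $z/6^k$ is $z$ for the first slot and $\bar z$ for the other two, so its
  residue modulo $R$ appears in $t(z)$. Lemma~\ref{lem:zoom}(ii) then yields
  $m_k(z)$.

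  Every component of $\lambda(z)$ is thus determined.
\end{proof}

With Lemma~\ref{lem:tiles}, the proof of Theorem~\ref{thm:main} is complete.

\section{Other Admissible Generators}
\label{sec:other}

The proof uses little about $K$ beyond its four tracks.

\begin{theorem}
  \label{thm:general}
  Let $G \subseteq \{0,\dots,w-1\} \times \{0,\dots,h-1\}$ be connected. Suppose
  that it contains the whole of columns $0$ and $a$ and of rows $0$ and $b$, for
  some $0<a<w$ and $0<b<h$. Then Theorem~\ref{thm:main} holds for $G^\infty$.
\end{theorem}

\begin{proof}
  Repeat Section~\ref{sec:construction}, writing abscissas in base $w$ and
  ordinates in base $h$. Multiplication of a cell by $6$ becomes
  $(x,y) \mapsto (wx,hy)$, also in the definition of $\bar z$.

  The tracks are the four given rows and columns. The sources $(1,1)$ and $(0,1)$
  become $(a,b)$ and $(0,b)$. In rule~3, each cell of $G$ off the tracks is entered
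  from a fixed neighbour which is closer to the tracks within $G$; no directed
  cycle uses such an arc. The only cycle formed by the tracks is the rectangle with
  opposite corners $(0,0)$ and $(a,b)$, so Lemma~\ref{lem:wiring} holds as before.

  The $k$-lines are the columns $x \equiv a w^k \pmod{w^{k+1}}$ and the rows
  $y \equiv b h^k \pmod{h^{k+1}}$, and $r_k = (0,bh^k)$ for $k \geq 1$.
  Lemma~\ref{lem:network} is unchanged. The bound of Lemma~\ref{lem:fresh} becomes
  $w^{k+2}$ horizontally and $h^{k+2}$ vertically.

  Let $n = \max(w,h)$ and $R = (wh)^3 \geq 8n^3$. Lemma~\ref{lem:zoom} holds with
  $n^3$ in place of $6^3$: offsets are recovered because $2n^3<R$, and zooming
  yields an array of radius at least $2R \geq n^3+R$.

  In the final proof, the constant message is $M((0,b))$. For abscissas, the
  residues $0$ and $1$ modulo $6$ become $0$ and $a$ modulo $w$, and $6$ modulo
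  $36$ becomes $aw$ modulo $w^2$. Ordinates are treated likewise with $b$ and $h$.
  The type decides these tests because $w^2$ and $h^2$ divide $R$.
\end{proof}

Taking $a=w-1$ and $b=h-1$ gives every $4$-sided fractal in the sense of Hendricks
and Opseth~\cite{HO}, and in particular the usual Sierpinski Carpet, at scale $1$.
These generators form a subclass of those admitted by the bandwidth criterion
of~\cite{Becker,BHP}.

\begin{thebibliography}{99}

\bibitem{AS}
J.-P. Allouche and J. Shallit.
\emph{Automatic Sequences: Theory, Applications, Generalizations}.
Cambridge University Press, 2003.

\bibitem{AP}
J.~E. Anderson and I.~F. Putnam.
Topological invariants for substitution tilings and their associated $C^*$-algebras.
\emph{Ergodic Theory and Dynamical Systems}, 18:509--537, 1998.

\bibitem{Becker}
F. Becker.
Strict self-assembly of discrete self-similar fractal shapes.
arXiv:2405.08548, 2024.

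\bibitem{BDPS}
F. Becker, P. Drake, M.~J. Patitz, and R. Smith.
Powers and limitations of synchronous self-assembly.
arXiv:2605.27604, 2026.

\bibitem{BHP}
F. Becker, D. Hader, and M.~J. Patitz.
Strict self-assembly of discrete self-similar fractals in the abstract Tile Assembly Model.
In \emph{SODA 2025}, pages 2387--2466. SIAM, 2025. arXiv:2406.19595.

\bibitem{GS}
C. Goodman-Strauss.
Matching rules and substitution tilings.
\emph{Annals of Mathematics}, 147:181--223, 1998.

\bibitem{Haun}
A. Haun, R. Knobel, A. Salinas, R. Santos, R. Schweller, and T. Wylie.
Fractals in seeded tile automata.
In \emph{SAND 2025}, LIPIcs 330, article 14, 2025.

\bibitem{HO}
J. Hendricks and J. Opseth.
Self-assembly of $4$-sided fractals in the two-handed tile assembly model.
arXiv:1703.04774, 2017.

\bibitem{KS}
S.~M. Kautz and B. Shutters.
Self-assembling rulers for approximating generalized Sierpinski carpets.
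\emph{Algorithmica}, 67:207--233, 2013.

\bibitem{LLS}
J.~I. Lathrop, J.~H. Lutz, and S.~M. Summers.
Strict self-assembly of discrete Sierpinski triangles.
\emph{Theoretical Computer Science}, 410:384--405, 2009.

\bibitem{Mozes}
S. Mozes.
Tilings, substitution systems and dynamical systems generated by them.
\emph{Journal d'Analyse Math\'ematique}, 53:139--186, 1989.

\bibitem{PS}
M.~J. Patitz and S.~M. Summers.
Self-assembly of discrete self-similar fractals.
\emph{Natural Computing}, 9:135--172, 2010.

\bibitem{Robinson}
R.~M. Robinson.
Undecidability and nonperiodicity for tilings of the plane.
\emph{Inventiones Mathematicae}, 12:177--209, 1971.

\bibitem{SW}
D. Soloveichik and E. Winfree.
Complexity of self-assembled shapes.
\emph{SIAM Journal on Computing}, 36:1544--1569, 2007.

\bibitem{Winfree}
E. Winfree.
\emph{Algorithmic Self-Assembly of DNA}.
PhD thesis, California Institute of Technology, 1998.

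\end{thebibliography}

\end{document}
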